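\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\Ds}{(-\Delta)^s}
\newcommand{\eps}{\varepsilon}
\newcommand{\ti}{\widetilde}

\begin{document}

\title[A short proof of a fractional oscillation theorem]
{A short proof of the oscillation theorem for second radial eigenfunctions
of a fractional Dirichlet problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Dirichlet eigenvalue problem for $\Ds+V$ in the unit ball of $\R^N$,
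where $V$ is radial and nondecreasing. Fall and Weth proved that the second radial
eigenvalue is simple, and that its eigenfunction vanishes on exactly one interior sphere,
is monotone inside this sphere and, for bounded $V$, has a nonzero fractional boundary
derivative. We give a short proof of this theorem under the same assumptions. The proof
works with the quotient of the first two radial eigenfunctions and rests on the
monotonicity of the spherical means of the kernel $|x-y|^{-N-2s}$. It uses no extension
problem, nodal domain count, unique continuation or deformation of the operator.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Fix $N\ge1$ and $s\in(0,1)$. We write $B_r$ for the open ball of radius $r$ about the
origin of $\R^N$, and $B:=B_1$. This note concerns the shape of the second radial
eigenfunction of the problem
\begin{equation}\label{eq:main}
\Ds w+Vw=\sigma w\quad\text{in }B,\qquad w\equiv0\quad\text{in }\R^N\setminus B .
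\end{equation}
For bounded and sufficiently regular $w$, the fractional Laplacian is the singular integral
\begin{equation}\label{eq:pv}
\Ds w(x)=c_{N,s}\lim_{\eps\to0^+}\int_{|x-y|>\eps}\frac{w(x)-w(y)}{|x-y|^{N+2s}}\,dy,
\end{equation}
with $c_{N,s}>0$ chosen so that its symbol is $|\xi|^{2s}$. Its bilinear form is
\[
[u,v]_s=\frac{c_{N,s}}2\int_{\R^N\times\R^N}
\frac{(u(x)-u(y))(v(x)-v(y))}{|x-y|^{N+2s}}\,dx\,dy,\qquad [u]_s^2:=[u,u]_s .
\]
Let $\cH^s(B)$ consist of the functions in $H^s(\R^N)$ which vanish outside $B$, and
$\cH^s_{rad}(B)$ of the radial ones among them. A solution of \eqref{eq:main} is a function
$w\in\cH^s(B)$ with $[w,v]_s=\int_B(\sigma-V)wv\,dx$ for every $v\in\cH^s(B)$. We use the
same letter for a radial function and its profile, so that $w(x)=w(|x|)$.

For radial $V\in L^q(B)$ with $q>\max(\frac N{2s},1)$, the eigenvalues of \eqref{eq:main}
in $\cH^s_{rad}(B)$, repeated according to multiplicity, form a sequence
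$\sigma_1(V)<\sigma_2(V)\le\dots$. The first one is the minimum of the Rayleigh quotient
and has a positive eigenfunction $w_1$, which we normalize by $\|w_1\|_{L^2(B)}=1$. The
second one satisfies
\begin{equation}\label{eq:sigma2}
[u]_s^2+\int_BVu^2\,dx\ge\sigma_2(V)\int_Bu^2\,dx
\qquad\text{if $u\in\cH^s_{rad}(B)$ and $\int_Buw_1\,dx=0$.}
\end{equation}

Sturm's theory does not apply to \eqref{eq:main}. In the entire space, a substitute for
second radial eigenfunctions was found by Frank and Lenzmann \cite{FL} for $N=1$ and by
Frank, Lenzmann and Silvestre \cite{FLS} for general $N$. The result for the ball is due to
Fall and Weth \cite[Theorem 1.1]{FW}, and our purpose is to give a simpler proof of it.

\begin{theorem}\label{main-theorem}
Let $q>\max(\frac N{2s},1)$ and $\beta>0$, and assume that
\begin{equation}\label{eq:V}
V\in L^q(B)\cap C^\beta_{loc}(B)\ \text{ is a nondecreasing function of $|x|$.}
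\end{equation}
Then the radial eigenfunctions for $\sigma_2(V)$ are the multiples of a single function
$w_2$, and there is $r_0\in(0,1)$ such that
\[
w_2>0\ \text{ in }B_{r_0},\qquad w_2<0\ \text{ in }B\setminus\overline{B_{r_0}} .
\]
The profile of $w_2$ is strictly decreasing on $[0,r_0]$. If $V$ is bounded, then also
\begin{equation}\label{eq:hopf}
\limsup_{|x|\nearrow1}\frac{w_2(x)}{(1-|x|)^s}<0 .
\end{equation}
\end{theorem}

In \cite[Section 4]{FW}, this theorem is applied to show that the ground state solution of
$\Ds u+\lambda u=u^p$ in $B$ is unique and nondegenerate for $\lambda\ge0$ and subcritical
$p>1$. We have nothing to change in that application and do not repeat it.

The proof of Theorem~\ref{main-theorem} in \cite{FW} starts from a Courant type bound for
the Caffarelli--Silvestre extension of $w_2$. Together with lemmas on crossing curves, a
rearrangement of $w_2^+$ and unique continuation, this bound gives $w_2(0)\neq0$. The
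single sign change is then shown to be equivalent to
\begin{equation}\label{eq:sign}
w_2(0)\int_Bw_2\,dx<0,
\end{equation}
and \eqref{eq:sign} is carried over from the classical Laplacian by two continuation
arguments, one in $s$ and one in the potential. Finally, the boundary behavior requires a
new Hopf lemma for the extended problem. More recently, Fall and Weth \cite{FW2} obtained
the simplicity of all radial eigenvalues, for somewhat more regular $V$, from integral
identities for the extension; for the sign change in the ball they refer to \cite{FW}. The
recent oscillation results for related operators in \cite{Lv,SZZ} are also based on
extensions.

Our proof stays in $\R^N$ and keeps $s$ and $V$ fixed. Given a radial eigenfunction $w$ for
$\sigma_2(V)$, we study the two quotients
\begin{equation}\label{eq:hm}
h(r):=\frac{w(r)}{w_1(r)}\qquad\text{and}\qquad
m(r):=\frac{\int_{B_r}w\,dx}{\int_{B_r}w_1\,dx}.
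\end{equation}
There are two steps.
\begin{enumerate}
\item[(I)] The function $m$ is monotone. Otherwise, replacing $m'$ by $|m'|$ would produce
a function which violates \eqref{eq:sigma2}. This gives simplicity and \eqref{eq:sign} at
once, and it reduces \eqref{eq:hopf} to the usual Hopf lemma for the positive function $w_1$.
\item[(II)] If $w(0)>0$, then $h(a)>h(b)$ whenever $a<b$ and $h(b)\ge0$. This follows from
(I) by looking at a pair of radii which maximizes $h(b)-h(a)$. It gives all the remaining
assertions.
\end{enumerate}
The results we quote are H\"older regularity, the fractional P\'olya--Szeg\H{o} inequality
and the Hopf lemma for positive solutions. All three are needed in \cite{FW} as well, and we
apply the last two only to $w_1$.

Several ingredients have a history. The passage from $w$ to $h$ is the ground state
representation, see Frank and Seiringer \cite{FS}; for extensions, such a quotient is used
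in \cite{Lv}. The monotonicity of the spherical means of the kernel in the inner radius
appears in the rearrangement step of \cite{FW}. Symmetric matrices whose entries decrease
away from the diagonal are called Robinson matrices, and Atkins, Boman and Hendrickson
\cite{ABH} showed by a Perron--Frobenius argument that their graph Laplacians have a
monotone second eigenvector. Step (I) is modeled on this result. However, the kernel $K$
which arises here (see \eqref{eq:Q}) is only known to be monotone in the smaller variable,
and this is why we work with $m$ rather than $h$. The identity behind this step is a
continuous version of the updating formula for the sample variance \cite{We}. Two-point
maximum principles for quotients of eigenfunctions are familiar from local problems, see
for instance \cite{AC}. We have not found (I) or (II) in the literature.

Section~\ref{s:prelim} contains the facts we need about the kernel, about $w_1$ and about
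the ground state representation. Steps (I) and (II) are carried out in
Section~\ref{s:proof}.

\section{Preliminaries}\label{s:prelim}

From now on we assume \eqref{eq:V}, and we put $\sigma_i:=\sigma_i(V)$ and
$\gamma:=\sigma_2-\sigma_1>0$.

Since $V\in L^q(B)$, every solution $w$ of \eqref{eq:main} lies in $C^\alpha(\R^N)$ for some
$\alpha>0$, see \cite{Fall}. We take $\alpha\le\beta$ so small that
$2s+\alpha\in(0,2)\setminus\{1\}$. Then $\Ds w\in C^\alpha_{loc}(B)$, and the interior
Schauder estimate \cite[Theorem 1.1]{RS} gives $w\in C^{2s+\alpha}_{loc}(B)$. Hence the limit
in \eqref{eq:pv} exists locally uniformly in $B$, and \eqref{eq:main} holds at every point of
$B$. In particular $w_1$ has no zero in $B$, since $\Ds w_1$ would be negative there.

On radial functions, $\Ds$ acts through the positive symmetric kernel
\[
k(r,\rho):=\frac{c_{N,s}}{|S^{N-1}|}\int_{S^{N-1}}\frac{d\theta}{|re_1-\rho\theta|^{N+2s}},
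\qquad r,\rho\ge0,\quad r\ne\rho,
\]
where $S^0=\{\pm1\}$ carries the counting measure.

\begin{lemma}\label{lem:kernel}
On the set $\{0\le r<\rho\}$, the function $k(r,\rho)$ is continuous, strictly increasing in
$r$ and strictly decreasing in $\rho$.
\end{lemma}

\begin{proof}
For $x\neq0$ we have $\Delta|x|^{-N-2s}=(N+2s)(2+2s)|x|^{-N-2s-2}>0$. So the radial function
$x\mapsto k(|x|,\rho)$ is smooth in $B_\rho$ with positive Laplacian, and the divergence
theorem on $B_r$ gives $\partial_rk(r,\rho)>0$ for $0<r<\rho$. The rest follows from
$k(r,\rho)=\rho^{-N-2s}k(r/\rho,1)$.
\end{proof}

\begin{lemma}\label{lem:w1}
The profile of $w_1$ is strictly decreasing on $[0,1]$.
\end{lemma}

\begin{proof}
The Schwarz symmetrization $w_1^*$ has the same $L^2$-norm as $w_1$, and
$[w_1^*]_s\le[w_1]_s$ by \cite[Theorem 9.2]{AL}. Moreover,
$\int_{B\setminus B_r}(w_1^*)^2dx\le\int_{B\setminus B_r}w_1^2\,dx$ for all $r$, so the layer
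cake formula for $V-V(0)$ gives $\int_BV(w_1^*)^2dx\le\int_BVw_1^2\,dx$. As $\sigma_1$ is
simple, we conclude that $w_1=w_1^*$ is nonincreasing.

Suppose that $w_1$ equals a constant $\ell>0$ on $[a,b]$, where $0<a<b<1$. For $r\in(a,b)$,
the equation reads
\[
(\sigma_1-V(r))\,\ell=|S^{N-1}|\int_{(0,a)\cup(b,\infty)}
\bigl(\ell-w_1(\rho)\bigr)k(r,\rho)\rho^{N-1}\,d\rho .
\]
By Lemma~\ref{lem:kernel}, the integrand is nondecreasing in $r$ for each $\rho$, and
strictly increasing if $\rho>1$. This is impossible, because the left hand side is
nonincreasing in $r$.
\end{proof}

Next we remove the potential by dividing by $w_1$. On $[0,1)$ we use the finite measure
\[
d\mu(r):=|S^{N-1}|\,w_1(r)r^{N-1}dr,\qquad\text{and we set}\quad
M(r):=\int_0^rd\mu=\int_{B_r}w_1\,dx .
\]
For a radial function $f$ on $B$ with $fw_1\in L^2(B)$, let
\begin{equation}\label{eq:Q}
\begin{split}
\cQ(f)&:=\int_0^1\!\!\int_0^\rho\bigl(f(r)-f(\rho)\bigr)^2K(r,\rho)\,d\mu(r)\,d\mu(\rho),\\
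K(r,\rho)&:=k(r,\rho)-\gamma\,w_1(r)w_1(\rho).
\end{split}
\end{equation}
This is well defined in $(-\infty,\infty]$. Indeed, treating the two terms of $K$ separately
and using $\|w_1\|_{L^2(B)}=1$, we find
\begin{equation}\label{eq:Q2}
\cQ(f)=\cE(f)-\gamma\int_Bf^2w_1^2\,dx+\gamma\Bigl(\int_Bfw_1^2\,dx\Bigr)^2,
\end{equation}
where
\[
\cE(f):=\frac{c_{N,s}}2\int_{B\times B}\frac{(f(x)-f(y))^2}{|x-y|^{N+2s}}\,w_1(x)w_1(y)\,dx\,dy .
\]

\begin{lemma}\label{lem:gsr}
Let $w\in\cH^s_{rad}(B)$ be an eigenfunction for $\sigma_2$, and let $h=w/w_1$.
\begin{enumerate}
\item[(i)] $\cQ(f)\ge0$ for every radial $f$ with $fw_1\in L^2(B)$, and $\cQ(h)=0$.
\item[(ii)] If $h:[0,1)\to\R$ has a local extremum at $r\in[0,1)$, then
\begin{equation}\label{eq:point}
\gamma\,w_1(r)h(r)=\int_0^1\bigl(h(r)-h(\rho)\bigr)k(r,\rho)\,d\mu(\rho).
\end{equation}
\item[(iii)] For every $b\in(0,1)$,
\begin{equation}\label{eq:flux}
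\gamma\int_0^bw_1h\,d\mu=\int_b^1\!\!\int_0^b\bigl(h(r)-h(\rho)\bigr)k(r,\rho)\,d\mu(r)\,d\mu(\rho).
\end{equation}
\end{enumerate}
The integrals in \eqref{eq:point} and \eqref{eq:flux} converge absolutely.
\end{lemma}

\begin{proof}
(i) We use the following identity for real numbers:
\begin{equation}\label{eq:picone}
pp'(\xi-\xi')^2=(p\xi-p'\xi')^2-(p-p')(p\xi^2-p'\xi'^2).
\end{equation}
To prove $\cQ(f)\ge0$, we may assume that $\cE(f)<\infty$. We may also assume that $f$ is
bounded, by truncation and monotone convergence for each of the two terms of $K$. After
subtracting a constant from $f$, the function $u:=fw_1$ is orthogonal to $w_1$. We extend $f$
by zero. The inequality
\[
|u(x)-u(y)|\le\sqrt{w_1(x)w_1(y)}\,|f(x)-f(y)|+\|f\|_{L^\infty}|w_1(x)-w_1(y)|
\]
shows that $u\in\cH^s_{rad}(B)$, and in the same way $f^2w_1\in\cH^s(B)$. Now
\eqref{eq:picone}, with $(p,\xi)=(w_1(x),f(x))$ and $(p',\xi')=(w_1(y),f(y))$, and
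\eqref{eq:sigma2} give
\[
\cE(f)=[u]_s^2-[w_1,f^2w_1]_s=[u]_s^2+\int_B(V-\sigma_1)u^2\,dx\ge\gamma\int_Bu^2\,dx .
\]
Thus $\cQ(f)\ge0$ by \eqref{eq:Q2}.

For $\eps>0$ we have $w^2/(w_1+\eps)\in\cH^s(B)$, since $w$ is bounded. We apply
\eqref{eq:picone} with $w_1+\eps$ and $w/(w_1+\eps)$ in place of $w_1$ and $f$. By Fatou's
lemma and dominated convergence,
\begin{align*}
\cE(h)&\le\liminf_{\eps\to0^+}\Bigl([w]_s^2-\Bigl[w_1,\frac{w^2}{w_1+\eps}\Bigr]_s\Bigr)\\
&=\lim_{\eps\to0^+}\int_B\Bigl(\sigma_2-V-(\sigma_1-V)\frac{w_1}{w_1+\eps}\Bigr)w^2\,dx
=\gamma\int_Bw^2\,dx .
\end{align*}
As $\int_Bww_1\,dx=0$, this says that $\cQ(h)\le0$. Hence $\cQ(h)=0$.

(ii) For $x\in B$, the equations for $w$ and $w_1$ give
$\gamma w(x)=\Ds w(x)-h(x)\Ds w_1(x)$, that is,
\begin{equation}\label{eq:h}
\gamma\,w_1(x)h(x)=c_{N,s}\lim_{\eps\to0^+}\int_{\{y\in B\,:\,|x-y|>\eps\}}
\frac{h(x)-h(y)}{|x-y|^{N+2s}}\,w_1(y)\,dy,
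\end{equation}
locally uniformly in $x\in B$. At a local extremum $x$ of $h$, the integrand has one sign near
$x$ and is bounded away from $x$. So the integral converges absolutely, and polar coordinates
give \eqref{eq:point}.

(iii) We multiply \eqref{eq:h} by $w_1(x)$ and integrate over $B_b$. For each $\eps$, the
contribution of $y\in B_b$ vanishes by antisymmetry. On $B_b\times(B\setminus B_b)$, the
integrand is bounded in absolute value by $C|x-y|^{-N-s}$, because $h\in C^s_{loc}(B)$ and
$w$, $w_1$ are bounded. This bound is integrable over that set since $s<1$, and
\eqref{eq:flux} follows by dominated convergence.
\end{proof}

\section{Proof of Theorem~\ref{main-theorem}}\label{s:proof}

Throughout this section, $w\in\cH^s_{rad}(B)\setminus\{0\}$ is an arbitrary eigenfunction for
$\sigma_2$, and $h$, $m$ are given by \eqref{eq:hm}. Thus $m(r)=M(r)^{-1}\int_0^rh\,d\mu$ is
the mean value of $h$ on $[0,r]$. With $m(0):=h(0)$ we have $m\in C([0,1])\cap C^1((0,1))$
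and
\begin{equation}\label{eq:ode}
Mm'=(h-m)M'\qquad\text{in }(0,1).
\end{equation}
We begin with step (I).

\begin{proposition}\label{prop:mean}
The function $m$ is monotone on $[0,1]$.
\end{proposition}

\begin{proof}
Near $r=0$ we have $h-m=O(r^s)$ and $M'/M=O(1/r)$, while near $r=1$ the function $hM'$ is
bounded. Hence $m'\in L^1(0,1)$ by \eqref{eq:ode}, and we may define
\[
\ti m(r):=\int_0^r|m'(\tau)|\,d\tau,\qquad \ti h:=\ti m+|h-m| .
\]
These functions are continuous on $[0,1)$, the product $\ti hw_1$ is bounded, and the pair
$(\ti h,\ti m)$ also satisfies \eqref{eq:ode}. We show that $\cQ(\ti h)<\cQ(h)$ if $m$ is not
monotone. By Lemma~\ref{lem:gsr}(i), this proves the proposition.

For $f\in C([0,1))$ and $0\le t<\rho<1$, put
\[
A_f(t,\rho):=\int_t^\rho\bigl(f(r)-f(\rho)\bigr)^2d\mu(r).
\]
By Lemmas~\ref{lem:kernel} and \ref{lem:w1}, the function $K(\cdot,\rho)$ is continuous and
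strictly increasing on $[0,\rho)$. Let $\nu_\rho$ be its Stieltjes measure, so that
$K(r,\rho)=K(0,\rho)+\nu_\rho((0,r))$. By Tonelli's theorem, for $f\in\{h,\ti h\}$,
\begin{equation}\label{eq:layer}
\cQ(f)=\int_0^1\Bigl(K(0,\rho)A_f(0,\rho)+\int_0^\rho A_f(t,\rho)\,d\nu_\rho(t)\Bigr)d\mu(\rho).
\end{equation}

For every constant $\lambda$, equation \eqref{eq:ode} gives
$(h-\lambda)^2M'=(h-m)^2M'+\bigl(M(m-\lambda)^2\bigr)'$. Taking $\lambda=h(\rho)$ and
integrating over $(t,\rho)$, we obtain
\begin{equation}\label{eq:A}
A_h(t,\rho)=\int_t^\rho(h-m)^2d\mu+M(\rho)\bigl(h(\rho)-m(\rho)\bigr)^2
-M(t)\bigl(h(\rho)-m(t)\bigr)^2 .
\end{equation}
The same formula holds for $(\ti h,\ti m)$. Its first two terms are then unchanged, because
$\ti h-\ti m=|h-m|$. For the third term we note that
\[
\ti h(\rho)-\ti m(t)=|h(\rho)-m(\rho)|+\int_t^\rho|m'(\tau)|\,d\tau\ \ge\ |h(\rho)-m(t)|,
\]
with strict inequality if $m$ is not monotone on $[t,\rho]$. Since $M(0)=0$, it follows that
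\[
A_{\ti h}(0,\rho)=A_h(0,\rho)\qquad\text{and}\qquad
A_{\ti h}(t,\rho)\le A_h(t,\rho)\quad\text{for }0<t<\rho<1 .
\]
If $m$ is not monotone, then it is not monotone on some interval $[t_0,\rho_0]\subset(0,1)$,
and the last inequality is strict whenever $0<t<t_0$ and $\rho_0<\rho<1$. As $\cQ(h)$ is
finite, \eqref{eq:layer} then gives $\cQ(\ti h)<\cQ(h)$.
\end{proof}

\begin{corollary}\label{cor:simple}
We have $w(0)\int_Bw\,dx<0$, and $\sigma_2$ is simple. If $w(0)>0$, then
\begin{equation}\label{eq:hlem}
m\text{ is nonincreasing},\qquad h\le m\ \text{ on }[0,1),\qquad
\limsup_{r\nearrow1}h(r)\le m(1)<0 .
\end{equation}
\end{corollary}

\begin{proof}
Since $M(0)=w_1(1)=0$, an integration by parts gives
\[
0=\int_Bww_1\,dx=\int_0^1w_1h\,d\mu=\int_0^1Mm\;d(-w_1).
\]
Here $w_1$ is strictly decreasing and $m\not\equiv0$, so $m$ takes both signs. By
Proposition~\ref{prop:mean} we get $m(0)m(1)<0$, which is the first assertion. In particular,
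the linear functional $w\mapsto w(0)$ is injective on the radial eigenspace, so this space is
one-dimensional. If $w(0)>0$, then $m(0)>0>m(1)$. Hence $m$ is nonincreasing, and $h\le m$ by
\eqref{eq:ode}.
\end{proof}

We turn to step (II).

\begin{proposition}\label{prop:twopoint}
Let $w(0)>0$. If $0\le a<b<1$ and $h(b)\ge0$, then $h(a)>h(b)$.
\end{proposition}

\begin{proof}
Suppose that some pair violates the assertion. Since $h<0$ near $1$ by \eqref{eq:hlem}, the
set $\{(a,b):0\le a\le b<1,\ h(b)\ge0\}$ is compact, and $h(b)-h(a)$ attains a maximum
$\delta\ge0$ on it. We fix a maximizer with $a<b$; if $\delta=0$, the violating pair is one.
Put
\[
\ell:=h(b)\ge0,\qquad v:=h-\ell,\qquad P:=\gamma w_1 .
\]
Then $v(a)=-\delta$ and $v(b)=0$, and maximality implies
\begin{equation}\label{eq:v}
v\ge-\delta\ \text{ on }[0,b],\qquad v\le0\ \text{ on }[a,1).
\end{equation}
So $h$ has a local minimum at $a$ and a local maximum at $b$, and \eqref{eq:point} gives
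\begin{equation}\label{eq:ab}
(\ell-\delta)P(a)=-\int_0^1(v+\delta)\,k(a,\cdot)\,d\mu,\qquad
\ell P(b)=-\int_0^1v\,k(b,\cdot)\,d\mu .
\end{equation}
We compare both kernels with the continuous function
\[
\kappa(\rho):=k\bigl(\min\{\rho,a\},\max\{\rho,b\}\bigr),\qquad \rho\in[0,1].
\]
By Lemma~\ref{lem:kernel}, $\kappa$ is nondecreasing on $[0,b]$, and for
$\rho\notin\{a,b\}$ we have
\begin{equation}\label{eq:kappa}
\begin{aligned}
&k(a,\rho)>\kappa(\rho)\ \text{ if }\rho<b,&\qquad&k(a,\rho)=\kappa(\rho)\ \text{ if }\rho>b,\\
&k(b,\rho)>\kappa(\rho)\ \text{ if }\rho>a,&&k(b,\rho)=\kappa(\rho)\ \text{ if }\rho<a.
\end{aligned}
\end{equation}
Finally, let
\[
I:=\int_0^bv\,d\mu=M(b)\bigl(m(b)-h(b)\bigr).
\]
By \eqref{eq:hlem} we have $I\ge0$, so the following two claims contradict each other.

\medskip
\noindent{\bf Claim 1:} $\delta>0$ and $P(a)>\int_0^1\kappa\,d\mu$.

\smallskip
We subtract the equations in \eqref{eq:ab} and use $\ell P(b)\le\ell P(a)$. This gives
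\[
\delta\Bigl(P(a)-\int_0^1\kappa\,d\mu\Bigr)\ge
\int_0^1(v+\delta)\bigl(k(a,\cdot)-\kappa\bigr)d\mu+\int_0^1(-v)\bigl(k(b,\cdot)-\kappa\bigr)d\mu .
\]
Both integrands on the right are nonnegative by \eqref{eq:v} and \eqref{eq:kappa}, and the
second one is positive near $1$. Claim 1 follows.

\medskip
\noindent{\bf Claim 2:} $P(a)\,I<I\int_0^1\kappa\,d\mu$.

\smallskip
We first observe that every continuous nondecreasing function $g$ on $[0,b]$ satisfies
\begin{equation}\label{eq:g}
\int_0^bgv\,d\mu\le g(a)\,I\qquad\text{and}\qquad
M(b)\int_0^bgv\,d\mu\le I\int_0^bg\,d\mu .
\end{equation}
Indeed, $m\ge m(b)\ge\ell$ on $[0,b]$ by \eqref{eq:hlem}, so integration by parts yields
\begin{align*}
\int_0^a\bigl(g-g(a)\bigr)v\,d\mu&=-\int_0^aM\,(m-\ell)\,dg\le0,\\
\int_0^bg\,\bigl(h-m(b)\bigr)d\mu&=-\int_0^bM\,\bigl(m-m(b)\bigr)\,dg\le0 .
\end{align*}
The first line gives the first inequality in \eqref{eq:g}, because $(g-g(a))v\le0$ on
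$[a,b]$. The second line gives the second one, because $h-m(b)=v-I/M(b)$.

We now estimate both sides of \eqref{eq:flux}. The first inequality in \eqref{eq:g}, with
$g=-P$, shows that
\[
\int_0^bPh\,d\mu=\int_0^bPv\,d\mu+\ell\int_0^bP\,d\mu\ge P(a)\,I+\ell P(b)M(b).
\]
For $\rho\in(b,1)$ we use the same inequality with $g=k(\cdot,\rho)$. Since $v(\rho)\le0$ and
$k(r,\rho)\le k(b,\rho)$ for $r\le b$, we get
\[
\int_0^b\bigl(v(r)-v(\rho)\bigr)k(r,\rho)\,d\mu(r)\le\kappa(\rho)\,I-M(b)\,v(\rho)k(b,\rho).
\]
Inserting these two bounds in \eqref{eq:flux}, and expressing $\ell P(b)$ by \eqref{eq:ab},
we arrive at
\[
P(a)\,I\le I\int_b^1\kappa\,d\mu+M(b)\int_0^bv\,k(b,\cdot)\,d\mu .
\]
By \eqref{eq:v} and \eqref{eq:kappa} we have $v\,k(b,\cdot)\le v\kappa$ on $[0,b)$. This
inequality is strict just to the right of $a$, since $v(a)=-\delta<0$. Hence the second
inequality in \eqref{eq:g}, with $g=\kappa$, gives
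\[
M(b)\int_0^bv\,k(b,\cdot)\,d\mu<M(b)\int_0^bv\kappa\,d\mu\le I\int_0^b\kappa\,d\mu .
\]
This proves Claim 2, and with it the proposition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-theorem} (completed)]
By Corollary~\ref{cor:simple}, the radial eigenspace for $\sigma_2$ is spanned by a function
$w_2$ with $w_2(0)>0$, and $h=w_2/w_1$ is negative near $1$. Let $r_0\in(0,1)$ be the largest
zero of $h$, so that $h<0$ on $(r_0,1)$. Proposition~\ref{prop:twopoint} with $b=r_0$ gives
$h>0$ on $[0,r_0)$. The proposition therefore applies to every $b\le r_0$ and shows that $h$ is
strictly decreasing on $[0,r_0]$. Since $w_1$ is positive and decreasing, $w_2=hw_1$ has the
same three properties.

Now let $V$ be bounded. Then $w_1\in\cH^s(B)$ is a positive solution of a linear equation
$\Ds w_1=c(x)w_1$ in $B$ with $c\in L^\infty(B)$. For such solutions, the fractional Hopf
lemma \cite[Proposition 3.3 and Remark 3.5]{FJ} provides $c_0>0$ with $w_1(r)\ge c_0(1-r)^s$
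for $r$ close to $1$. Together with \eqref{eq:hlem}, this gives
\[
\limsup_{r\nearrow1}\frac{w_2(r)}{(1-r)^s}\le c_0\,m(1)<0,
\]
which is \eqref{eq:hopf}.
\end{proof}

\begin{remark}
The monotonicity of $V$ was used only in Lemma~\ref{lem:w1}. The conclusions of
Theorem~\ref{main-theorem} therefore hold for every radial $V\in L^q(B)\cap C^\beta_{loc}(B)$
whose first eigenfunction is strictly decreasing in $|x|$.
\end{remark}

\end{document}
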